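\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Non-local and non-simple codes]
{Non-local and non-simple codes between tiling dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Petersen's theorem that a code between
1-dimensional tiling dynamical systems can be simple without being local,
local without being simple, or neither. Sturmian sequences are obtained as
the increments of a compact family of real sequences, so that the
translation which defines the non-local code is just a coordinate function.
Cutting tiles into halves or into thirds then gives the other two kinds of
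code. Beyond elementary topology, the proof uses only the density of the
orbits of an irrational rotation.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The Curtis--Hedlund--Lyndon Theorem \cite{H} says that a continuous
shift-commuting map between subshifts can be computed one symbol at a time
from a window of bounded size. For tilings, the analogue of such a map is a
\emph{local} code, in which a bounded window determines both the type and
the exact position of the image tile at the origin. Petersen \cite{P} and,
independently, Radin and Sadun \cite{RS} discovered that factor maps between
tiling dynamical systems need not be local. Petersen also compared local
codes with \emph{simple} codes, which apply a factor map to the sequence of
tile types and then translate the result. The conclusions of his five
examples are contained in the following statement, whose terms are defined
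in Section~\ref{systems}.

\begin{thm}\label{main}
Each of the following occurs between a pair of minimal 1-dimensional tiling
dynamical systems without periodic orbits.
\begin{enumerate}
\item[(a)] There is a simple code, but no local code in either direction.
The pair can be chosen so that the simple code is a conjugacy, or so that it
is two-to-one.
\item[(b)] There is a local conjugacy with local inverse, but neither
underlying subshift is a factor of the other, so there is no simple code in
either direction.
\item[(c)] There is a conjugacy, but no local code and no simple code in
either direction.
\end{enumerate}
\end{thm}

Our aim is to prove this from first principles with as little work as
possible. We take three ideas from \cite{P}: translating a tiling by the
rotation coordinate of its symbolic sequence, excluding local codes by
comparing sums of tile lengths, and changing the underlying subshift by
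cutting tiles. The conjugacy in our first example is also of a known kind.
For Fibonacci tilings it was constructed in \cite{RS} as a limit of maps
that align larger and larger supertiles, a method extended in \cite{CS}. In
the theory of model sets it is a deformation, or reprojection \cite{BL,KS},
and its continuity is deduced from the torus parametrization or from a study
of acceptance domains.

The argument here is simpler in three places. First, we start from real
sequences and pass to symbols, instead of recovering a real number from a
symbolic sequence. Continuity then follows from compactness, with no limit
or estimate. Second, the proof of (b) in \cite{P} quotes a theorem on the
topological weak mixing of induced transformations (see \cite{PS}). We
compare two towers of constant height, and need only that neither of $2$ and
$3$ divides the other. Third, our cuts are rational and so preserve the
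obstruction to local codes. Thus (c) follows by composing maps already at
hand, and the general cohomological equations of \cite{P}, together with the
separate construction that solves them, are no longer needed.

\section{Tiling systems and codes}\label{systems}

Let $(X,T)$ be a two-sided subshift on a finite alphabet, and let
$g:X\to(0,\infty)$ depend only on the symbol $x_0$. The associated
\emph{tiling dynamical system} is the flow under $g$. Its space is the
compact metrizable quotient $(X,T)_g$ of $X\times\R$ by the equivalence
relation generated by
\begin{equation}\label{glue}
(x,s+g(x))\sim(Tx,s),
\end{equation}
and $\tau\in\R$ acts on equivalence classes by $[x,s]\mapsto[x,s+\tau]$.
Each class has exactly one representative with $0\le s<g(x)$. It stands for
the tiling of $\R$ whose $n$th tile has type $x_n$ and length $g(T^nx)$,
with the origin at distance $s$ from the left end of tile number $0$. We
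call $(x_0,s)$ the \emph{central data} of this tiling. If $(X,T)$ is minimal
and has no periodic orbits, then the same holds for the flow.

A \emph{code}, or \emph{factor map}, $\phi:(X,T)_g\to(Y,S)_h$ is a
continuous surjection that commutes with the flows. A bijective code is a
\emph{conjugacy}; its inverse is continuous by compactness. A code is
\emph{local} if, for some $r\ge0$, the central data of $\phi[x,s]$, where
$0\le s<g(x)$, depend only on $s$ and the block $x_{-r}\dots x_r$. (This is
the notion described in the introduction of \cite{P} and used in its
examples.) A code is \emph{simple} (\cite{P}; cf.~\cite{KMS}) if
\begin{equation}\label{simple}
\phi[x,s]=[\pi x,s+t(x)],\qquad t(Tx)-t(x)=g(x)-h(\pi x),
\end{equation}
for some factor map of subshifts $\pi:X\to Y$ and some function $t:X\to\R$.

The following obstruction is the one used in \cite[Example~3]{P}.

\begin{prop}\label{lengths}
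If there is a local code $\phi:(X,T)_g\to(Y,S)_h$, then some nonempty finite
sum of values of $g$ equals a nonempty finite sum of values of $h$.
\end{prop}

\begin{proof}
Let $r$ be as in the definition. In any sequence some block of length $2r+1$
occurs twice, so there are $x\in X$ and $n\ge1$ such that $x$ and $T^nx$
agree on $[-r,r]$. By locality, $\phi[x,0]=[y,s]$ and $\phi[T^nx,0]=[y',s]$
with the same $s$. Put $L=g(x)+\dots+g(T^{n-1}x)>0$. Then $[T^nx,0]=[x,L]$,
so $[y',s]=[y,s+L]$. By \eqref{glue}, this means that
$L=h(y)+\dots+h(S^{m-1}y)$ for some $m\ge1$.
\end{proof}

\section{Examples}\label{examples}

Fix an irrational $\alpha\in(0,1)$, and use the two real numbers in
$A=\{\alpha-1,\alpha\}$ as symbols. From now on $T$ denotes the left shift
on every sequence space. All the examples are built on one subshift. Up to
the names of the symbols it is the Sturmian subshift of Morse and Hedlund
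\cite{MH}, and the properties below are classical, but we prove them
directly.

\begin{lem}\label{base}
There are a nonempty subshift $X\subset A^{\Z}$ without periodic points, on
which $T^k$ is minimal for every $k\ge1$, and a continuous function
$\rho:X\to[0,1]$ such that
\begin{equation}\label{rho}
\rho(Tx)-\rho(x)=x_0\quad\text{for all }x\in X.
\end{equation}
\end{lem}

\begin{proof}
The set
\[
U=\{u\in[0,1]^{\Z}: u_{n+1}-u_n\in A\text{ for all }n\}
\]
is compact and shift-invariant, and it contains the sequence of fractional
parts of $n\alpha$. Each $u\in U$ satisfies $u_n\equiv u_0+n\alpha\pmod 1$.
So its coordinates are distinct modulo $1$, and
\begin{equation}\label{dense}
\{u_{j+kn}:n\in\Z\}\text{ is dense in }[0,1]\qquad(j\in\Z,\ k\ge1).
\end{equation}

Let $u,v\in U$, and let $K$ be the closure of the $T^k$-orbit of $v$. At
most one coordinate of $u$ is an integer, so we can choose $j$ with
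$0<u_n<1$ for all $n\ne j$. By \eqref{dense} for $v$ and compactness, some
$w\in K$ has $w_j=u_j$. For $n\ne j$ we then have $w_n\equiv u_n\pmod1$,
which forces $w_n=u_n$. Hence $u\in K$. Thus $T^k$ is minimal on $U$.

Define $\Delta:U\to A^{\Z}$ by $(\Delta u)_n=u_{n+1}-u_n$. This map is
continuous and commutes with $T$. It is injective, because two sequences
with the same image differ by a constant, and both have infimum $0$ by
\eqref{dense}. Since $U$ is compact, $\Delta$ is a conjugacy onto a subshift
$X$. Take $\rho(\Delta u)=u_0$.
\end{proof}

\subsection{Example 1}\label{Ex1}
We begin with a simple conjugacy between systems that admit no local code.
Over $X$ take the ceiling functions
\[
g(x)=1+x_0\in\{\alpha,1+\alpha\}\qquad\text{and}\qquad h(x)=1.
\]
By \eqref{rho}, the homeomorphism $(x,s)\mapsto(x,s+\rho(x))$ of $X\times\R$
sends the points $(x,s+g(x))$ and $(Tx,s)$ to $(x,s'+1)$ and $(Tx,s')$,
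where $s'=s+\rho(Tx)$. So it carries the identifications \eqref{glue} for
$g$ exactly onto those for $h$, and it induces a conjugacy
\[
\phi:(X,T)_g\to(X,T)_h,\qquad \phi[x,s]=[x,s+\rho(x)].
\]
This conjugacy satisfies \eqref{simple} with $\pi$ the identity and
$t=\rho$.

A sum of $n\ge1$ values of $g$ lies in $n\alpha+\Z$ and is irrational, while
a sum of values of $h$ is an integer. By Proposition~\ref{lengths}, there is
no local code in either direction.

\subsection{Example 2}\label{Ex2}
For a two-to-one version, color the tiles of $(X,T)_g$ alternately black and
white, in both possible ways. The underlying subshift becomes
$X\times\Z/2\Z$ with the map $(x,i)\mapsto(Tx,i+1)$. It has no periodic
points, and it is minimal because $T^2$ is minimal on $X$. Forgetting the
colors and then applying $\phi$ is a two-to-one code onto $(X,T)_h$. This
code is simple, with $\pi(x,i)=x$ and $t(x,i)=\rho(x)$. The tile lengths
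have not changed, so again there is no local code in either direction. This
completes the proof of Theorem~\ref{main}(a).

\subsection{Example 3}\label{Ex3}
Next we give a local conjugacy between systems that admit no simple code.
Let $f$ be either $g$ or $h$, and let $k\ge1$. Cut every tile of $(X,T)_f$
into $k$ equal pieces, and give the pieces of a tile of type $a$ the types
$(a,0),\dots,(a,k-1)$, from left to right. In symbols, define
$\sigma_k:X\to(A\times\Z/k\Z)^{\Z}$ by
\[
(\sigma_kx)_{kn+i}=(x_n,i)\qquad(n\in\Z,\ 0\le i<k).
\]
Then $\sigma_kT=T^k\sigma_k$, so the disjoint union
$X_k=\bigcup_{0\le i<k}T^i\sigma_kX$ is a subshift. Let $\Omega_k(f)$ be the
tiling system over $X_k$ whose ceiling at $T^i\sigma_kx$, $0\le i<k$, is
$f(x)/k$. Cutting is the continuous flow-commuting map
\[
c_k^f:(X,T)_f\to\Omega_k(f),\qquad c_k^f[x,s]=[\sigma_kx,s].
\]
It is inverted by joining each run $(a,0),\dots,(a,k-1)$ into one tile.
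Hence it is a conjugacy, and $\Omega_k(f)$ is minimal and has no periodic
orbits. The central data before and after cutting determine each other.
Therefore
\[
c_3^f\circ(c_2^f)^{-1}:\Omega_2(f)\to\Omega_3(f)
\]
and its inverse are local conjugacies, with $r=0$.

Suppose that $\pi:X_k\to X_l$ is a factor map. For $x\in X$, let
$e(x)\in\Z/l\Z$ be the second component of the symbol $(\pi\sigma_kx)_0$.
Along any sequence in $X_l$, the second component increases by $1$ at each
step. Since $\pi\sigma_kT=T^k\pi\sigma_k$, it follows that
\[
e(Tx)=e(x)+k\quad\text{in }\Z/l\Z.
\]
The continuous function $e$ is thus invariant under the minimal map $T^l$,
so it is constant, and $l$ divides $k$. Consequently neither of $X_2$ and
$X_3$ is a factor of the other. This proves Theorem~\ref{main}(b).

\subsection{Example 4}\label{Ex4}
For the last part, compose the maps just constructed to get a conjugacy
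\[
c_3^h\circ\phi\circ(c_2^g)^{-1}:\Omega_2(g)\to\Omega_3(h).
\]
The underlying subshifts are $X_2$ and $X_3$, so there is no simple code in
either direction. The tiles of $\Omega_2(g)$ have lengths $\alpha/2$ and
$(1+\alpha)/2$, and every nonempty sum of these is irrational. All tiles of
$\Omega_3(h)$ have length $1/3$. By Proposition~\ref{lengths}, there is no
local code in either direction. This proves Theorem~\ref{main}(c).\qed

\begin{rem}
As in \cite{P}, we have allowed tiles of different types to have the same
length. The three conjugacies can also be realized with tiles that are
distinguished by length alone. Take $h(x)=1-x_0$ and $t=2\rho$, and cut
tiles in the proportions $1:2:\dots:k$. Within each system the types then
have distinct lengths, because $\alpha/(1+\alpha)$ and
$(1-\alpha)/(2-\alpha)$ are irrational. Every length is $p+q\alpha$ with
$p,q$ rational, where $q>0$ in the systems made from $g$ and $q<0$ in those
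made from $h$. So Proposition~\ref{lengths} still excludes local codes
between the two families, and the other steps are unchanged.
\end{rem}

\begin{thebibliography}{9}

\bibitem{BL}
M.~Baake and D.~Lenz, \emph{Deformation of Delone dynamical systems and pure
point diffraction}, J. Fourier Anal. Appl. \textbf{11} (2005), 125--150;
arXiv:math/0404155.

\bibitem{CS}
A.~Clark and L.~Sadun, \emph{When size matters: subshifts and their related
tiling spaces}, Ergodic Theory Dynam. Systems \textbf{23} (2003),
1043--1057; arXiv:math/0201152.

\bibitem{H}
G.~A.~Hedlund, \emph{Endomorphisms and automorphisms of the shift dynamical
system}, Math. Systems Theory \textbf{3} (1969), 320--375.

\bibitem{KS}
J.~Kellendonk and L.~Sadun, \emph{Conjugacies of model sets}, Discrete
Contin. Dyn. Syst. \textbf{37} (2017), 3805--3830; arXiv:1406.3851.

\bibitem{KMS}
H.~B.~Keynes, N.~G.~Markley and M.~Sears, \emph{The structure of
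automorphisms of real suspension flows}, Ergodic Theory Dynam. Systems
\textbf{11} (1991), 349--364.

\bibitem{MH}
M.~Morse and G.~A.~Hedlund, \emph{Symbolic dynamics II. Sturmian
trajectories}, Amer. J. Math. \textbf{62} (1940), 1--42.

\bibitem{P}
K.~Petersen, \emph{Factor maps between tiling dynamical systems}, Forum
Math. \textbf{11} (1999), 503--512; arXiv:math/9806096.

\bibitem{PS}
K.~Petersen and L.~Shapiro, \emph{Induced flows}, Trans. Amer. Math. Soc.
\textbf{177} (1973), 375--390.

\bibitem{RS}
C.~Radin and L.~Sadun, \emph{Isomorphism of hierarchical structures},
Ergodic Theory Dynam. Systems \textbf{21} (2001), 1239--1248;
arXiv:math-ph/9812016.

\end{thebibliography}

\end{document}
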